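\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tp}{{\rm tp}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\SSy}{{\rm SSy}}
\newcommand{\mon}{\mathfrak C}
\newcommand{\X}{\mathfrak X}
\newcommand{\proof}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill\rule{4pt}{9pt}\par\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{Implicit definability of the standard part\\ in every uncountable cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a structure and $P$ a new unary predicate symbol.
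A sentence $\varphi(P)$ may be true of exactly one subset of $M$,
and that subset is then called implicitly definable in $M$.
Since uniqueness is demanded in a single structure, Beth's theorem
does not apply, and the subset need not be first order definable.

Shelah and Tsuboi [12] proved that the standard part $\omega$ of a
nonstandard model of Peano arithmetic ($PA$) can be such a subset.
Their sentence $\psi^*(P)$ says, in the terminology of Kirby and
Paris [5], that $P$ is a semiregular cut.
Given a completion of $PA$, they start from a model of cardinality
$\lambda^+$, where $\lambda=\lambda^{<\lambda}$, built with diamonds
on $\lambda$ and $\lambda^+$. An absoluteness argument then yields,
in ZFC, a model of cardinality $\aleph_1$.

Here we determine, in ZFC, all the cardinalities and degrees of
saturation that such a model can have.
Let $M$ be any model of $PA$ and let $\lambda\geq|M|$. We shall prove:
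\begin{quote}\it
$M$ has a nonstandard elementary extension of cardinality $\lambda$
in which $\omega$ is implicitly definable if and only if $\lambda$
is uncountable. For regular uncountable $\kappa$, there is a
$\kappa$-saturated one if and only if
$\lambda^{<\kappa}=\lambda>\kappa$.
\end{quote}

In \S 2 we show that no sentence at all defines $\omega$ implicitly
in a countable nonstandard model. We also show that $\omega$ is the
only countable cut closed under exponentiation that can be
implicitly definable in a model of $PA$.

The main construction is in \S 3. It works for all the theories
treated in [12], now in languages of any size. With one parameter
it gives an implicit definition of $\omega$ even when induction
fails. In \S 4 we prescribe the standard system, which can be any
standard system of cardinality at most $\aleph_1$.

From [12] we keep the sentence $\psi^*$ and the idea of covering
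each model of a chain by a short coded sequence.
The difficulty is to keep undefinable cuts from appearing at the
end of the chain. Problems of this kind, and their treatment by
long chains of filtered models, go back to Shelah [10], [11].
For related highly saturated models of $PA$, which have no
undefinable classes, see Schmerl [9].
Our tool is a property of invariant partial types
(Claim \ref{invariant}), which takes the place of both the diamonds
and the absoluteness argument.

We write $|L|$ for the number of formulas of the language $L$.
``Definable'' allows parameters. The standard part of a model is
identified with $\omega$. A {\it cut} is a nonempty proper initial
segment closed under successor.
For the basic facts on models of $PA$ we refer to [3].

\section{Undefinability result}

\begin{definition}\rm
Let $\varphi(P)$ be an $L\cup\{P\}$-sentence with parameters from an
$L$-structure $M$. A set $A\subset M$ is a {\it solution} of
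$\varphi$ if $(M,A)\models\varphi$.
It is {\it implicitly definable} in $M$ if it is the only solution
of some such sentence.
\end{definition}

\begin{remark}\label{resplendent}\rm
A structure $M$ is {\it resplendent} if every sentence with new
predicate symbols and parameters $\bar a\in M$ that is consistent
with ${\rm Th}(M,\bar a)$ holds in an expansion of $M$.
In a finite language, saturated structures and (at most) countable
recursively saturated structures are resplendent [1].
In a resplendent structure every implicitly definable set is
definable. Indeed, if $\varphi(P,\bar a)$ has only one solution, then
$\varphi(P,\bar a)\wedge\varphi(P',\bar a)\wedge P\neq P'$ is
inconsistent with ${\rm Th}(M,\bar a)$, so Beth's theorem applies.
\end{remark}

For the rest of this section $M$ is a nonstandard model of $PA$.
No saturation is assumed.

\begin{proposition}\label{negative}
Let $J$ be a countable initial segment of $M$ closed under
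$x\mapsto 2^x$. (We allow $J=M$.)
\begin{enumerate}
\item If $b\in J$ and $A\subset[0,b)$ is implicitly definable in $M$,
then $A$ is definable in $M$.
\item If $\omega\subsetneq J\subsetneq M$, then $J$ is not implicitly
definable in $M$.
\end{enumerate}
\end{proposition}

The quantifiers of an implicit definition range over all of $M$, so
we first have to bound them. For sentences about $(M,\omega)$, a
related reduction is Kaye's local interpretation of $(M,\omega)$ in
the standard system [4].
Put $2_0(b)=b$ and $2_{k+1}(b)=2^{2_k(b)}$.
We write $v\in u$ when the $v$-th binary digit of $u$ is $1$, and
$\langle v,w\rangle$ for Cantor's pairing function.

\begin{lemma}\label{bounded}
Let $\varphi(P)$ be a sentence with parameters from $M$.
There are $k\in\omega$, a uniformly definable family
$(\mathfrak A_b:b\in M)$ of structures for a finite language, with
universes $[0,2_k(b))$, and a sentence $\theta(P)$ with the following
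property. For every $b$, the solutions of $\theta$ in $\mathfrak A_b$
are exactly the solutions of $\varphi$ in $M$ that are included in
$[0,b)$.
\end{lemma}

\proof
To each formula $\chi(\bar x)$ of the expanded language we attach a
definable function $g_\chi(b,\bar x)$ and a formula $\chi'(u)$
such that, whenever $A\subset[0,b)$,
$$
(M,A)\models\forall\bar x\,
[\chi(\bar x)\leftrightarrow\chi'(g_\chi(b,\bar x))].
$$
\begin{itemize}
\item If $P$ does not occur in $\chi$, let $g_\chi$ be $0$ where
$\chi$ holds and $1$ elsewhere, and let $\chi'$ be $u=0$.
\item If $\chi$ is $P(t(\bar x))$, let $g_\chi=\min\{t(\bar x),b\}$
and let $\chi'$ be $P(u)$.
\item For $\neg\chi$, use $g_\chi$ and $\neg\chi'$.
\item For $\chi_1\wedge\chi_2$, use
$\langle g_{\chi_1},g_{\chi_2}\rangle$ and
$\exists v,w\,[u=\langle v,w\rangle\wedge\chi_1'(v)\wedge\chi_2'(w)]$.
\item For $\exists y\,\chi(\bar x,y)$, use the code of the set
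$\{g_\chi(b,\bar x,y):y\in M\}$ and the formula
$\exists v\in u\ \chi'(v)$.
\end{itemize}
Along the induction, $g_\chi(b,\bar x)<2_k(b)$ for some $k\geq1$
depending only on $\chi$. In particular the definable set in the
last clause is bounded, so it does have a code.

Take this $k$ for $\varphi$. Let $\mathfrak A_b$ be $[0,2_k(b))$
with $<$, $\in$, the graph of pairing, and constants for $0$, $b$
and $g_\varphi(b)$. All quantifiers of $\varphi'(u)$ range over
elements $\leq u$, so $\varphi'$ has the same meaning in
$(\mathfrak A_b,A)$ as in $(M,A)$. Let $\theta$ say that
$P\subset[0,b)$ and that $\varphi'$ holds of $g_\varphi(b)$.
\qed

Each $\mathfrak A_b$ is finite in the sense of $M$. Hence its
satisfaction relation is definable in $M$, uniformly in $b$, and by
overspill $\mathfrak A_b$ is recursively saturated. (This observation
goes back to Lessan [7].) So $\mathfrak A_b$ is resplendent whenever
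$b\in J$.

\bigbreak\noindent
{\it Proof of Proposition \ref{negative}:}
1. Apply Lemma \ref{bounded} to an implicit definition of $A$.
Then $A$ is implicitly definable in $\mathfrak A_b$.
By Remark \ref{resplendent} it is definable in $\mathfrak A_b$,
hence in $M$.

2. We use an indicator in the manner of [5].
Suppose that $J$ is the only solution of $\varphi$, and take
$\mathfrak A_b$ and $\theta$ from the lemma.
Let $\sigma_0,\sigma_1,\dots$ be a primitive recursive list of the
logical consequences of $\theta$ in which $P$ does not occur.
Let $R(n,b)$ be the formula saying that $\mathfrak A_b\models\sigma_i$
for all $i\leq n$.
If $b\notin J$, then $(\mathfrak A_b,J)\models\theta$, so $R(n,b)$
holds for all $n\in\omega$. By overspill there is a nonstandard $m$
such that
$$
h(n)=\min\{b:R(n,b)\}
$$
is defined for all $n\leq m$. As $M\setminus J$ has no least element,
$h(n)\in J$ for all $n\in\omega$.

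Suppose that $h(n)\in J$ for some nonstandard $n\leq m$.
Then $\mathfrak A_{h(n)}$ is resplendent and its theory is consistent
with $\theta$. So $\varphi$ has a solution included in $[0,h(n))$,
and this solution is not $J$, a contradiction. Therefore
$$
\omega=\{n\leq m:h(n)\in J\}.
$$
By overspill it follows that $\{h(n):n\in\omega\}$ has no upper
bound in $J$. Now let $Q(x)$ abbreviate
$\exists n\leq m\,[P(n)\wedge x\leq h(n)]$, and consider
$$
\varphi(Q)\wedge\forall n\,
[P(n)\leftrightarrow(n\leq m\wedge Q(h(n)))].
$$
The set $\omega$ is a solution. For any solution $Q$ must be $J$, so
there is no other. Since $J$ has a nonstandard element and $\omega$
is not definable, this contradicts part 1.
\qed

\begin{corollary}\label{countable}
If $\omega$ is implicitly definable in $M$, then every nonstandard
element of $M$ has uncountably many predecessors.
In particular, $M$ is neither countable nor $\omega_1$-like.
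\end{corollary}

\proof
Suppose that $c$ is nonstandard and $[0,c)$ is countable.
The initial segment $J=\{x:2_k(x)<c\text{ for all }k\in\omega\}$ is
countable and closed under exponentiation. By overspill $2_b(b)<c$
for some nonstandard $b$, and then $b\in J$.
Apply part 1 of Proposition \ref{negative} with $A=\omega$.
\qed

\section{Definability result}

Our goal for arithmetic is the following.

\begin{theorem}\label{spectrum}
Let $M$ be a model of $PA$ and let $\lambda\geq|M|$.
\begin{enumerate}
\item $M$ has a nonstandard elementary extension of cardinality
$\lambda$ in which $\omega$ is implicitly definable if and only if
$\lambda>\aleph_0$.
\item Let $\kappa$ be regular and uncountable. $M$ has such an
extension which is $\kappa$-saturated if and only if
$\lambda^{<\kappa}=\lambda>\kappa$.
\end{enumerate}
One sentence without parameters serves as the implicit definition
in all cases.
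\end{theorem}

The existence statements are special cases of Theorem \ref{main},
which we formulate in the setting of [12].
Let $L$ be a language of any cardinality, and let $T$ be a complete
$L$-theory with a $\emptyset$-definable partial function $F(x,y)$.
We assume that in the models of $T$:
\begin{itemize}
\item $<$ is a linear order, $0$ is its least element, and the total
function $S$ is its successor function;
\item for every $n\in\omega$, all distinct $y_1,\dots,y_n$ and all
$z_1,\dots,z_n$, some $x$ satisfies $F(x,y_i)=z_i$ for $i=1,\dots,n$.
\end{itemize}
For $PA$ we take $F(x,y)=(x)_y$, the $y$-th term of the sequence
coded by $x$. In general we write
$$
x[z]=\{F(x,y):y<z\}.
$$
The sentence $\psi^*(P)$ of [12] says that $P$ is a cut and that
$$
\forall x\,\forall z\in P\ \exists w\in P\ \forall v\in x[z]\
(P(v)\rightarrow v<w).
$$
In a nonstandard model $\omega$ is a solution, because $x[z]$ is
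finite for standard $z$.

\begin{definition}\rm
Following [12], we call a nonstandard model of $T$ {\it appropriate}
if every solution of $\psi^*$ other than $\omega$ is definable.
\end{definition}

A model of $PA$ has no definable cuts, so it is appropriate just when
$\omega$ is the unique solution of $\psi^*$.

\begin{theorem}\label{main}
Let $\kappa\geq\aleph_0$ be regular, let
$\lambda^{<\kappa}=\lambda>\kappa$, and let $M$ be a model of $T$
with $|M|+|L|\leq\lambda$. Then $M$ has an elementary extension $N$
of cardinality $\lambda$ such that
\begin{enumerate}
\item $N$ is appropriate;
\item for some $c\in N$, $\omega$ is the unique solution of
$\psi^*(P)\wedge\neg P(c)$ in $N$;
\item if $2^{|L|}\leq\lambda$, then $N$ is $\kappa$-saturated.
\end{enumerate}
In particular, taking $\kappa=\aleph_0$, we obtain 1 and 2 in every
cardinality $\lambda\geq|M|+|L|+\aleph_1$.
\end{theorem}

\begin{remark}\rm
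No induction is assumed in $T$. For instance, the theory $PA^-$ of
the nonnegative parts of discretely ordered rings is sequential [2],
so it has a function $F$ as above. Thus every model of $PA^-$ has a
nonstandard elementary extension in which $\omega$ is implicitly
definable.
\end{remark}

The proof of Theorem \ref{main} is divided into five claims.
We work in a $\lambda^+$-saturated and strongly
$\lambda^+$-homogeneous model $\mon\succ M$.
The letters $A$ and $K$ denote subsets of $\mon$ of cardinality at
most $\lambda$, and a tuple $\bar x$ of variables may be infinite.

\begin{definition}\rm
\begin{enumerate}
\item For $a,b\in\mon$, we write $a\sim_K b$ if every $K$-definable
initial segment of $\mon$ contains both or neither of $a$ and $b$.
\item A formula $\sigma(\bar x,y)$ is {\it monotone} if, for every
value of $\bar x$, it defines an initial segment in the variable $y$.
\item A set $\pi(\bar x)$ of formulas with parameters from $\mon$
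(of any size) is {\it consistent} if it is finitely satisfiable in
$\mon$. It is {\it $K$-invariant} if it is mapped onto itself by every
automorphism of $\mon$ fixing $K$ pointwise.
\end{enumerate}
\end{definition}

Every initial segment definable over $K\cup\bar a$ is defined by
$\sigma(\bar a,y)$ for a monotone $L(K)$-formula $\sigma$: replace a
defining formula $\varphi(\bar x,y)$ by
$\exists y'\geq y\,\varphi(\bar x,y')$.

\begin{claim}\label{invariant}
Let $\pi(\bar x)$ be consistent and $K$-invariant. Then so is its
union with the set of all formulas
$$
\sigma(\bar x,a)\leftrightarrow\sigma(\bar x,b),
$$
where $\sigma$ is a monotone $L(K)$-formula, $a,b\in\mon$ and
$a\sim_K b$.
\end{claim}

\proof
Invariance is clear. By Zorn's lemma, extend $\pi$ to a set
$\pi'(\bar x)$ that is maximal among the consistent $K$-invariant
sets. It need not be a complete type, but we show that it implies
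the displayed formulas. Fix $\sigma$ and put
$$
C=\{a\in\mon:\pi'\vdash\sigma(\bar x,a)\}.
$$
This is an initial segment, and it is preserved by the automorphisms
over $K$. So $\pi'\cup\{\neg\sigma(\bar x,b):b\notin C\}$ is
$K$-invariant. It is also consistent: finitely many of the added
formulas all follow from the one with the least $b$, and that one is
consistent with $\pi'$. By maximality,
$\neg\sigma(\bar x,b)\in\pi'$ for all $b\notin C$.

It remains to see that $a\not\sim_K b$ whenever $a\in C$ and
$b\notin C$. All realizations of $\tp(a/K)$ lie in $C$, hence below
$b$. By saturation, some $\chi(y)\in\tp(a/K)$ implies $y<b$.
Then $\exists y'\geq y\,\chi(y')$ defines over $K$ an initial segment
that contains $a$ and omits $b$.
\qed

\begin{claim}\label{step}
Let $B\prec\mon$ have cardinality $\lambda$, and let $B$ be the union
of an increasing sequence $\langle K_i:i<\kappa\rangle$ of subsets.
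Let $\mathcal P$ be a set of at most $\lambda$ types in one variable,
each with its parameters in some $K_i$.
Then there is a model $B'\prec\mon$ of cardinality $\lambda$, which is
the union of an increasing sequence $\langle A_i:i<\kappa\rangle$
with $K_i\subset A_i$, such that
\begin{description}
\item{(a)} if $a,b\in B$ and $a\sim_{K_i}b$, then $a\sim_{A_i}b$;
\item{(b)} there is $s\in B'$ with $B\subset s[d]$ for all nonstandard
$d\in B$;
\item{(c)} $B'$ realizes every member of $\mathcal P$.
\end{description}
\end{claim}

\proof
Let $\rho(x)$ consist of the formulas $a\in x[d]$, for all $a\in\mon$
and all nonstandard $d\in\mon$. It is $\emptyset$-invariant.
It is consistent, since finitely many $a$'s can be made the values of
$F(x,y)$ at standard arguments $y$.

We define increasing sequences of tuples $\bar x_i$ of at most
$\lambda$ variables, and of consistent $K_i$-invariant sets
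$\pi_i(\bar x_i)\supset\rho(x)$, for $i<\kappa$.
At stage $i$, let $\bar y$ consist of $x$ and the variables used so
far. The set $\rho\cup\bigcup_{j<i}\pi_j$ is consistent and
$K_i$-invariant. Add to it
\begin{itemize}
\item $\exists z\,\varphi(z,\bar y)\rightarrow\varphi(z_\varphi,\bar y)$,
for each $L(K_i)$-formula $\varphi(z,\bar y)$;
\item $p(z_p)$, for each $p\in\mathcal P$ with parameters in $K_i$.
\end{itemize}
Here the $z_\varphi$ and $z_p$ are distinct new variables, and together
with $\bar y$ they form $\bar x_i$. The enlarged set is still
consistent. It is still $K_i$-invariant, since the added parameters
lie in $K_i$. Let $\pi_i$ be the result of applying
Claim \ref{invariant} to it, with $K=K_i$.

Now realize in $\mon$ all those formulas of $\bigcup_{i<\kappa}\pi_i$
whose parameters lie in $B$. Let $A_i$ consist of $K_i$ and the values
of $\bar x_i$, and let $s$ be the value of $x$.
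By the Tarski--Vaught test, $B'=\bigcup_{i<\kappa}A_i$ is an elementary
submodel of $\mon$. The formulas added by Claim \ref{invariant} give
(a), those of $\rho$ give (b), and the values of the $z_p$ give (c).
\qed

Before building the chain we choose the parameter $c$.
For an $L$-formula $\chi(y,\bar z)$, let $C_\chi$ be the intersection
of all cuts of the form $\chi(\mon,\bar a)$, or $\mon$ if there are
none. Each $C_\chi$ is $\emptyset$-definable and includes $\omega$.
By saturation there is a nonstandard $c$ lying in every $C_\chi$.
Thus $c$ belongs to every definable cut.

We define a continuous elementary chain
$\langle M_\alpha:\alpha<\kappa^+\rangle$ of elementary submodels of
$\mon$ of cardinality $\lambda$, and we give each element a {\it label}
when it enters the chain. At most $\kappa$ labels will occur in each
$M_\alpha$. A set is called {\it thin} if fewer than $\kappa$ labels
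occur in it. (A thin set may have cardinality $\lambda$.)

Let $M_0$ include $M\cup\{c\}$, and give all its elements the label
$(0,0)$. Suppose that $M_\alpha$ has been defined. List its labels in a
sequence of length $\kappa$, repetitions allowed. Let $K_i$ be the set
of elements of $M_\alpha$ whose label appears before place $i$.
Each $K_i$ is thin, and as $\kappa$ is regular, each thin subset of
$M_\alpha$ is included in some $K_i$.
If $2^{|L|}\leq\lambda$, let $\mathcal P$ be the set of all complete
$1$-types over subsets of $M_\alpha$ of cardinality less than $\kappa$;
there are at most $\lambda^{<\kappa}\cdot2^{|L|}=\lambda$ of them.
Otherwise let $\mathcal P$ be empty.
Apply Claim \ref{step} with $B=M_\alpha$, and put $M_{\alpha+1}=B'$.
An element of $M_{\alpha+1}\setminus M_\alpha$ receives the label
$(\alpha+1,i)$, where $i$ is least such that the element is in $A_i$.

Let $N=\bigcup_{\alpha<\kappa^+}M_\alpha$. Since
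$\kappa^+\leq\lambda$, we have $|N|=\lambda$.

\begin{claim}\label{descent}
Let $\delta\leq\alpha<\kappa^+$, and let $A\subset M_\alpha$ be thin.
There is a thin $K\subset M_\delta$ such that $a\sim_K b$ implies
$a\sim_A b$ for all $a,b\in M_\delta$.
\end{claim}

\proof
Fix $\delta$ and use induction on $\alpha$. For $\alpha=\delta$ take
$K=A$.

Let $\alpha=\beta+1>\delta$, and let $K_i$ and $A_i$ be the sets used
in passing from $M_\beta$ to $M_\alpha$. Since $A$ is thin,
$A\subset A_i$ for some $i$. The induction hypothesis, applied to
$K_i\subset M_\beta$, gives a thin $K\subset M_\delta$.
If $a,b\in M_\delta$ and $a\sim_K b$, then $a\sim_{K_i}b$.
By Claim \ref{step}(a) we get $a\sim_{A_i}b$, and so $a\sim_A b$.

Let $\alpha>\delta$ be a limit. If $\cf(\alpha)=\kappa$, then
$A\subset M_\beta$ for some $\beta$ with $\delta\leq\beta<\alpha$, and
the induction hypothesis applies. Otherwise choose a cofinal set
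$E\subset[\delta,\alpha)$ with $|E|<\kappa$. For $\beta\in E$, let
$K^\beta$ be given by the induction hypothesis for $A\cap M_\beta$.
The set $K=\bigcup_{\beta\in E}K^\beta$ is thin, because $\kappa$ is
regular. It is as required, because every $A$-definable set is
definable over $A\cap M_\beta$ for some $\beta\in E$.
\qed

\begin{claim}\label{side}
Let $I$ be an undefinable initial segment of $N$. For some
$\gamma<\kappa^+$, either $M_\gamma\cap I$ is cofinal in $I$, or
$M_\gamma\setminus I$ is coinitial in $N\setminus I$.
\end{claim}

\proof
Suppose not. We first find, for each $\gamma$, elements
$a_\gamma\in I$ and $b_\gamma\in N\setminus I$ such that
$$
[a_\gamma,b_\gamma]\cap M_\gamma=\emptyset
\quad\text{and}\quad a_\gamma\sim_{M_\gamma}b_\gamma .
$$
By our supposition there are $a\in I$ and $b\in N\setminus I$ with
$[a,b]\cap M_\gamma=\emptyset$. At most one $M_\gamma$-definable
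initial segment contains $a$ and omits $b$, for the difference of two
such segments would contain an element of $M_\gamma$ between $a$ and
$b$. If there is none, $a$ and $b$ will do. If there is one, say $D$,
then $D\cap N\neq I$ because $I$ is undefinable. So we can replace $a$
by an element of $I\setminus D$, or else $b$ by an element of
$(D\cap N)\setminus I$. The interval shrinks, and $D$ no longer
separates its ends.

Choose $\delta<\kappa^+$ of cofinality $\kappa$ such that
$a_\gamma,b_\gamma\in M_\delta$ for all $\gamma<\delta$.
Let $K\subset M_\delta$ be given by Claim \ref{descent} for
$A=\{a_\delta\}$. Since $K$ is thin and $\cf(\delta)=\kappa$, we have
$K\subset M_\gamma$ for some $\gamma<\delta$.
Then $a_\gamma\sim_K b_\gamma$, and therefore
$a_\gamma\sim_{\{a_\delta\}}b_\gamma$.
But $a_\delta$ is in $I$ and lies above $M_\delta\cap I$, so the
initial segment $[0,a_\delta]$ contains $a_\gamma$ and omits
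$b_\gamma$. This is a contradiction.
\qed

The last claim is proved by the covering argument of [12].

\begin{claim}\label{appropriate}
$N$ is appropriate.
\end{claim}

\proof
Suppose that $I\neq\omega$ is an undefinable solution of $\psi^*$.
Take $\gamma$ as in Claim \ref{side}. Increasing $\gamma$, we may
assume that $M_\gamma\cap I$ has a nonstandard element $d$.
By Claim \ref{step}(b), $M_\gamma\subset s[d]$ for some $s\in N$.
By $\psi^*$, some $w\in I$ lies strictly above $s[d]\cap I$.
So $M_\gamma\cap I$ is not cofinal in $I$, and hence
$M_\gamma\setminus I$ is coinitial in $N\setminus I$. It follows that
$I$ is defined by the formula
$\forall v\in s[d]\,(w\leq v\rightarrow x<v)$, a contradiction.
\qed

\noindent{\it Proof of Theorem \ref{main}:}
Part 1 is Claim \ref{appropriate}. Part 2 follows, because $c$ is
nonstandard and belongs to every definable cut of $N$.
Part 3 holds by the choice of $\mathcal P$, since a subset of $N$ of
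cardinality less than $\kappa$ is included in some $M_\alpha$.
\qed

\noindent{\it Proof of Theorem \ref{spectrum}:}
The conditions are sufficient by Theorem \ref{main}, with $\psi^*$ as
the implicit definition. For part 1 we take $\kappa=\aleph_0$, and for
part 2 we note that $2^{\aleph_0}\leq\lambda^{<\kappa}=\lambda$.

Necessity in part 1 is Corollary \ref{countable}.
For part 2, let $N\models PA$ be $\kappa$-saturated of cardinality
$\lambda$. Then $\lambda\geq\kappa$. If $Y\subset N$ and $|Y|<\kappa$,
every function from $Y$ to $N$ has the form $y\mapsto(s)_y$ for some
$s\in N$. Hence $\lambda^{<\kappa}=\lambda$. If $\lambda=\kappa$, then
$N$ is saturated, and by Remark \ref{resplendent} its standard part is
not implicitly definable.
\qed

\begin{remark}\rm
\begin{enumerate}
\item The other infinite values of $\kappa$ are settled as well.
For $\kappa=\aleph_0$ the condition in Theorem \ref{spectrum}(2)
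becomes $\lambda\geq2^{\aleph_0}$. It is sufficient by
Theorem \ref{main}, and necessary because an $\aleph_0$-saturated model
codes every subset of $\omega$.
For singular $\kappa$ the condition is the one for $\kappa^+$.
Indeed, the order of a $\kappa$-saturated model of $PA$ is then
$\kappa^+$-saturated, since infinite cofinalities are regular; and for
uncountable $\mu$, a model of $PA$ with a $\mu$-saturated order is
$\mu$-saturated [8].
\item If $M$ is nonstandard, the extension in
Theorem \ref{spectrum}(1) can be taken cofinal.
Let $N'$ be the downward closure of $M$ in our model $N$. By Gaifman's
splitting theorem, $M\prec N'\prec N$. A sequence coded in $N$ whose
length and terms are bounded in $N'$ is coded in $N'$. So every
solution of $\psi^*$ in $N'$ is a solution in $N$.
Finally $|N'|=\lambda$, because $M_0\subset s[d]$ for some $s\in N$ and
$d\in M$.
\end{enumerate}
\end{remark}

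\section{Definability with a given standard system}

The construction of \S 3 gives no control over the subsets of $\omega$
that become coded. For models of $PA$ we now obtain such control from
an effective form of Claim \ref{invariant}.
Recall that the standard system $\SSy(M)$ is the family of subsets of
$\omega$ coded in $M$. A {\it Scott set} is a nonempty family of
subsets of $\omega$, closed under join and relative recursiveness,
which contains a path through each infinite binary tree belonging to
it. The standard system of a nonstandard model is a Scott set, and
every Scott set of cardinality at most $\aleph_1$ is a standard
system [6].

\begin{theorem}\label{scott}
Let $M$ be a countable nonstandard model of $PA$, and let
$\X\supset\SSy(M)$ be a Scott set with $|\X|\leq\aleph_1$; for example,
$\X=\SSy(M)$. Then $M$ has an appropriate elementary extension $N$ of
cardinality $\aleph_1$ with $\SSy(N)=\X$.
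\end{theorem}

Take $\mon$ as in \S 3, with $\lambda=\aleph_1$, and write
$\X=\{X_\beta:\beta<\omega_1\}$.
In this section an {\it interval} is a set of the form $(a,b]$.

\begin{claim}\label{chain}
There is a continuous elementary chain
$\langle M_\beta:\beta<\omega_1\rangle$ of countable models, with
$M_0=M$, such that for all $\beta$:
\begin{description}
\item{(a)} $\SSy(M_\beta)\subset\X$ and $X_\beta\in\SSy(M_{\beta+1})$;
\item{(b)} for each nonstandard $d\in M_\beta$ there is
$s\in M_{\beta+1}$ with $M_\beta\subset s[d]$;
\item{(c)} if $\delta\leq\beta$, $u\in M_\beta$ and $d\in M_\delta$ is
nonstandard, then there are $w\in M_\delta$ and a nonstandard
$e\in M_\beta$ such that every interval with ends in $M_\delta$ that
meets $u[e]$ also meets $w[d]$.
\end{description}
\end{claim}

\proof
When $\delta=\beta$, (c) holds with $w=u$ and $e=d$. So at limit
stages it suffices to take unions. Suppose that $B=M_\beta\prec\mon$ is
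given.

A {\it condition} is a consistent set of the form
$$
\pi(\bar x)=\{\gamma(\bar x,a,b,\bar p):\gamma\in\Gamma,\ a,b\in\mon\},
$$
where $\bar x$ is a finite tuple of variables, $\bar p$ is a finite
tuple from $B$, and $\Gamma\in\X$ is a set of (G\"odel numbers of)
formulas, all of them $\Sigma_k$ for one $k\in\omega$.
A condition is $\bar p$-invariant.
Let $\gamma_n$ be the conjunction of the members of $\Gamma$ with
G\"odel number less than $n$. A formula $\varphi(\bar x,\bar p)$ is
consistent with $\pi$ if and only if, for all $n\in\omega$,
\begin{equation}\label{consistency}
B\models\forall a_0b_0\dots a_nb_n\,\exists\bar x\,
\Big[\varphi(\bar x,\bar p)\wedge
\bigwedge_{j\leq n}\gamma_n(\bar x,a_j,b_j,\bar p)\Big].
\end{equation}
We use two consequences of the partial truth definitions of $PA$.
For each $m\in\omega$, the $\Sigma_m$-type of $\bar p$ is in $\SSy(B)$.
Also, there is $r\in B$ such that every element $\Sigma_m$-definable
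from $\bar p$ equals $(r)_i$ for some $i\in\omega$.

We describe three ways of extending a condition $\pi$. Below,
$t(\bar x)$ is a total function definable over $B$. We enlarge $\bar x$
and $\bar p$ whenever new variables or parameters are needed.

\medbreak
(i) For a new variable $x$, we can add the formulas saying that $x$
codes $X_\beta$. Given a nonstandard $d\in B$, for another new variable
$x$ we can add the formulas $a\in x[d]$, for all $a\in\mon$.

\medbreak
(ii) Given $t$, we can require that the subset of $\omega$ coded by
$t(\bar x)$ be a specified member of $\X$. This is the usual argument
for Ehrenfeucht's lemma on standard systems. Consider the infinite tree
of all $\tau\in2^{<\omega}$ such that $\pi$ is consistent with the
formula saying that $\tau$ lists the first $|\tau|$ binary digits of
$t(\bar x)$. The corresponding formulas in (\ref{consistency}) can be
put effectively in $\Sigma_m$ form, for one $m$. So the tree is co-r.e.\
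in the join of $\Gamma$ and the $\Sigma_m$-type of $\bar p$, which is a
member of $\X$. It has the same paths as some tree recursive in this
join, hence it has a path in $\X$. Add the formulas saying that
$t(\bar x)$ codes this path.

\medbreak
(iii) Given $t$, an ordinal $\delta\leq\beta$ and a nonstandard
$d\in M_\delta$, we can secure (c) for $u=t(\bar x)$.
Put $K=\dcl(\bar p)$. The proper $K$-definable initial segments are the
sets $[0,q)$ with $q\in K$. So for $a<b$ we have $a\sim_K b$ if and only
if $(a,b]\cap K=\emptyset$. Apply Claim \ref{invariant} to the monotone
formulas $y<(t(\bar x))_i$. We find that
\begin{equation}\label{avoid}
\pi\cup\{(t(\bar x))_i\notin J:
i\in\omega,\ J\text{ an interval of }\mon,\ J\cap K=\emptyset\}
\end{equation}
is consistent.

For $n\in\omega$, call a set $Y$ coded in $\mon$ {\it $n$-good} if the
following holds. For all $a_0,b_0,\dots,a_n,b_n$ and all intervals
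$J_0,\dots,J_n$ disjoint from $Y$, there is $\bar x$ with
$$
\bigwedge_{j\leq n}\big(\gamma_n(\bar x,a_j,b_j,\bar p)\ \wedge\
t(\bar x)[n]\cap J_j=\emptyset\big).
$$
Some finite subset of $K$ is $n$-good. Otherwise saturation would give
a counterexample in which the $J_j$ are disjoint from all of $K$,
contrary to the consistency of (\ref{avoid}).
Among the $n$-good sets of least size, let $Y_n$ have the least code.
Then $Y_n$ has standard size. Being $n$-good is expressed by a formula
over $\bar p$ whose quantifier complexity is bounded independently of
$n$. Hence there is one $m$ such that all elements of all the $Y_n$ are
$\Sigma_m$-definable from $\bar p$. So there is $r\in B$ with
$Y_n\subset\{(r)_i:i\in\omega\}$ for all $n\in\omega$.

Apply (c) at stage $\beta$ to $\delta$, $r$ and $d$. We obtain
$w\in M_\delta$ and a nonstandard $e\in B$ such that every interval with
ends in $M_\delta$ that meets $r[e]$ meets $w[d]$.
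For a new variable $v$, add to $\pi$ the formulas $v>n$ $(n\in\omega)$
and
$$
(a,b]\cap r[e]=\emptyset\ \rightarrow\
(a,b]\cap t(\bar x)[v]=\emptyset\qquad(a,b\in\mon).
$$
Any finite part of the result can be satisfied with $v$ equal to a
large standard $n$, because $Y_n$ is $n$-good and $Y_n\subset r[e]$.
So the result is a condition. It implies that $v$ is nonstandard, and
that every interval with ends in $M_\delta$ that meets $t(\bar x)[v]$
meets $w[d]$.

\medbreak
Fix a countably infinite supply of variables. There are only countably
many tasks of the kinds (i)--(iii), so an increasing $\omega$-sequence
of conditions performs them all. Realize in $\mon$ those formulas of its
union whose parameters lie in $B$. Let $M_{\beta+1}$ be the definable
closure of $B$ and this realization. Every element of $M_{\beta+1}$ is
the value of some $t(\bar x)$, so (a), (b) and (c) are maintained.
\qed

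\noindent{\it Proof of Theorem \ref{scott}:}
Let $N$ be the union of the chain in Claim \ref{chain}.
By (a), $\SSy(N)=\X$. By (b) the chain is strictly increasing, so
$|N|=\aleph_1$.

Suppose that $I$ is a solution of $\psi^*$ with a nonstandard element
$d$. For $w\in N$, choose $a_w\in I$ above $w[d]\cap I$.
By overspill there is $b_w\in N\setminus I$ such that $(a_w,b_w]$ is
disjoint from $w[d]$. Choose $\delta<\omega_1$ such that
$d\in M_\delta$, and $a_w,b_w\in M_\delta$ for all $w\in M_\delta$.

By (b) and $\psi^*$, some $x\in I$ lies above $M_\delta\cap I$.
Take $\beta\geq\delta$ and $u\in M_\beta$ with $(u)_0=x$, and let $w$
and $e$ be given by (c). The interval $(a_w,b_w]$ has its ends in
$M_\delta$ and contains the element $x$ of $u[e]$. Yet it is disjoint
from $w[d]$, a contradiction.
\qed

\begin{corollary}
Let $M$ and $\X$ be as in Theorem \ref{scott}. In every uncountable
cardinality, $M$ has an elementary extension with standard system $\X$
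in which $\omega$ is implicitly definable with one parameter.
\end{corollary}

\proof
Take $N$ from Theorem \ref{scott} and a nonstandard $c\in N$.
By the MacDowell--Specker theorem, $N$ has an elementary end extension
$N'$ of any given uncountable cardinality, and $\SSy(N')=\SSy(N)$.
A solution of $\psi^*(P)\wedge\neg P(c)$ in $N'$ is a solution of
$\psi^*$ in $N$, so it is $\omega$.
\qed

We leave open whether every standard system of cardinality greater than
$\aleph_1$ can be obtained as well.

\begin{center}
{\bf References.}
\end{center}

[1] J. Barwise and J. Schlipf,
An introduction to recursively saturated and resplendent models,
Journal of Symbolic Logic 41 (1976), pp. 531--536.

[2] E. Je\v{r}\'abek,
Sequence encoding without induction,
Mathematical Logic Quarterly 58 (2012), pp. 244--248.

[3] R. Kaye,
Models of Peano Arithmetic, Oxford University Press, 1991.

[4] R. Kaye,
Interpretations between $\omega$-logic and second-order arithmetic,
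Journal of Symbolic Logic 79 (2014), pp. 845--858.

[5] L. Kirby and J. Paris,
Initial segments of models of Peano's axioms,
Lecture Notes in Mathematics 619, Springer, 1977, pp. 211--226.

[6] J. Knight and M. Nadel,
Models of arithmetic and closed ideals,
Journal of Symbolic Logic 47 (1982), pp. 833--840.

[7] H. Lessan,
Models of Arithmetic, Ph.D. thesis, University of Manchester, 1978.

[8] J.-F. Pabion,
Saturated models of Peano arithmetic,
Journal of Symbolic Logic 47 (1982), pp. 625--637.

[9] J. H. Schmerl,
Some highly saturated models of Peano arithmetic,
Journal of Symbolic Logic 67 (2002), pp. 1265--1273.

[10] S. Shelah,
Models with second order properties II. Trees with no undefined
branches, Annals of Mathematical Logic 14 (1978), pp. 73--87.

[11] S. Shelah,
Models with second order properties IV. A general method and
eliminating diamonds, Annals of Pure and Applied Logic 25 (1983),
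pp. 183--212.

[12] S. Shelah and A. Tsuboi,
Definability of initial segments,
Notre Dame Journal of Formal Logic 43 (2002), pp. 65--73.
arXiv:math/0104277.

\end{document}
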